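# A SHORT PROOF OF THE ATTRACTING EDGE THEOREM

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof that an edge-reinforced random walk with reciprocally summable weight function, on any graph of bounded degree, is almost surely confined to a single edge after finitely many steps.

This contains the main theorem of Limic and Tarrès [*Ann. Probab.* **35** (2007) 1783–1806], without their regularity hypothesis. In this generality the statement was conjectured by Sellke and first proved by Cotar and Thacker [*Ann. Probab.* **45** (2017) 2655–2706].

The proof treats the probability that no edge attracts the walk as a function of the initial edge weights. A sequence of weighted sums of this function is nondecreasing by the Markov property and tends to zero by dominated convergence, so it vanishes.

**1. Introduction.** Let $\mathcal G=(V,E)$ be a connected graph, finite or infinite, with at least one edge and with all degrees at most $D<\infty$. Write $\mathbb N=\{1,2,\dots\}$ and fix a *weight function* $W:\mathbb N\to(0,\infty)$. A *configuration* is a vector $x=(x^e)_{e\in E}\in\mathbb N^E$. We write $x+1_e$ for the configuration obtained by adding $1$ to the coordinate $x^e$.

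The *edge-reinforced random walk* is the Markov chain $(X_n,I_n)_{n\ge0}$ on $\mathbb N^E\times V$ which, for each edge $e=\{v,u\}$, makes the transition

$$(x,v)\longrightarrow(x+1_e,u)\qquad\text{with probability}\qquad\frac{W(x^e)}{\sum_{f\ni v}W(x^f)}.\tag{1}$$

This transition is called a *traversal* of $e$. Let $(\mathcal F_n)$ be the natural filtration and $P_{x,v}$ the law of the chain started from $(x,v)$. We fix an initial state $(x_0,v_0)$ with $\sup_e x_0^e<\infty$, and put $P=P_{x_0,v_0}$. Our only hypothesis on $W$ is

$$S:=\sum_{k\in\mathbb N}\frac1{W(k)}<\infty.\tag{H0}$$

Let $\mathcal G_\infty$ be the graph formed by the edges traversed infinitely often, and let

$$\mathcal A:=\{\exists\,e\in E,\ \exists\,N:\ \{I_n,I_{n+1}\}=e\text{ for all }n\ge N\}$$

be the event that there is an *attracting edge*. On $\mathcal A$, the graph $\mathcal G_\infty$ consists of that edge.

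Davis [3] showed that (H0) implies $P(\mathcal A)=1$ on $\mathbb Z$. Sellke [7] proved this on $\mathbb Z^d$, by an argument valid in the absence of odd cycles, and conjectured it for all graphs of bounded degree. The obstruction created by odd cycles is explained in [6]. Limic [4] overcame it for $W(k)=k^\rho$, $\rho>1$. Limic and Tarrès [5, Theorem 1] did so for every $W$ satisfying (H0) and a second condition, their (H1), which limits the oscillation of $1/W$ in terms of the lengths of the odd cycles. Their proof reduces the problem to an odd cycle and then controls the drift and the fluctuations of an approximate martingale.

Cotar and Thacker [2] proved the full conjecture, by the simplest earlier argument that we know. They start from a bound of Cotar and Limic [1, Proposition 19] for finite graphs,

$$P(X_n=x,\ I_n=v)\le C\,\frac{\sum_{e\ni v}W(x^e)}{\prod_{e\in E}W(x^e)}.\tag{2}$$

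From it they bound the joint law of the order statistics of the numbers of traversals. They then sum over ordered configurations to estimate the law of the second largest number, and show by a moment argument that this number stays bounded. An estimate on the range extends the result to infinite graphs.

We give a new proof of the following statement, which includes [5, Theorem 1] since (H1) is not assumed.

THEOREM 1. *Under* (H0), $P(\mathcal A)=1$. *In particular, $\mathcal G_\infty$ almost surely has exactly one edge.*

The proof is in Section 2. It uses the products of reciprocal weights that appear in (2). These are due to [1], and their relevance to Sellke's conjecture was discovered in [2]. The new step is to use them to average the probability of failure over the *initial* configuration. As a result, we need neither (2) nor any other bound on the law of $X_n$, and there are no order statistics or moment estimates. No result of the papers above is invoked. The only estimate required is the following standard one (compare the proof of Lemma 2 in [5]).

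LEMMA 2. *Let $v$ be an endpoint of an edge $e$, and let $R_e(x)$ be the sum of $W(x^f)$ over the edges $f\ne e$ that share an endpoint with $e$. Then*

$$P_{x,v}(\mathcal A)\ge\exp\Big(-R_e(x)\sum_{k\ge x^e}\frac1{W(k)}\Big).$$

PROOF. By (1), the walk traverses $e$ at every step with probability at least

$$\prod_{k\ge x^e}\frac{W(k)}{W(k)+R_e(x)}.$$

Now apply $(1+t)^{-1}\ge \exp(-t)$ with $t=R_e(x)/W(k)$. □

**2. Proof of Theorem 1.** Assume (H0) from now on. The first proposition is due to Sellke [7, Lemma 4]. We include the usual trapping argument.

PROPOSITION 3. *Almost surely, the walk visits finitely many vertices.*

PROOF. Call a time $n$ *fresh* if $I_n$ has not been visited before time $n$ and has a neighbor $u$ that has not been visited either. At such a time, every edge containing $I_n$ or $u$ has been traversed at most once. Hence $R_{\{I_n,u\}}(X_n)\le2DM$, where $M:=\max\{W(k):k\le1+\sup_ex_0^e\}$. By Lemma 2,

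$$P(\mathcal A\mid\mathcal F_n)\ge\exp(-2DMS)>0\qquad\text{on }\{n\text{ is fresh}\}.$$

Each visited vertex other than $v_0$ is first entered from some neighbor, and the time of the first visit to that neighbor is fresh. Since degrees are finite, a walk that visits infinitely many vertices therefore has infinitely many fresh times. By Lévy's 0–1 law, $P(\mathcal A\mid\mathcal F_n)\to\mathbb 1_{\mathcal A}$ almost surely. So $\mathcal A$ holds almost surely on the event that infinitely many vertices are visited. That event is disjoint from $\mathcal A$, and hence is null. □

For a finite nonempty set $F\subset E$, let

$$\mathcal B_F:=\{\text{every traversed edge belongs to }F\}\setminus\mathcal A.$$

By Proposition 3, these countably many events cover $\mathcal A^c$ up to a null set. Theorem 1 thus follows from the next proposition.

PROPOSITION 4. *For every finite nonempty $F\subset E$, we have $P(\mathcal B_F)=0$.*

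In Section 2.1 we define a nonnegative sequence $(m_n)$ whose first term controls $P(\mathcal B_F)$. We show in Section 2.2 that it is nondecreasing, and in Section 2.3 that it tends to $0$.

2.1. *Notation and intuition.* Fix $F$. For a configuration $x$ and a vertex $v$, put

$$h(x,v):=P_{x,v}(\mathcal B_F).$$

For $e=\{u,v\}\in F$, put

$$h_e(x):=h(x,u)+h(x,v),\qquad\pi_e(x):=\prod_{f\in F\setminus\{e\}}\frac1{W(x^f)}.$$

Note that $\pi_e(x)$ does not depend on $x^e$. For $n\ge0$, let

$$L_n:=\{x_0+1_{e_1}+\dots+1_{e_n}:\ e_1,\dots,e_n\in F\}$$

be the finite set of configurations obtained by adding $n$ units to the edges of $F$, so that $L_0=\{x_0\}$. Define

$$m_n:=\sum_{e\in F}\ \sum_{x\in L_n}\pi_e(x)\,h_e(x).$$

Informally, the term indexed by $e$ describes a walk started at an endpoint of $e$ from a random configuration. The other edges of $F$ receive independent initial values with probabilities proportional to $1/W$, which (H0) makes possible. The edge $e$ receives what remains of the $n$ units. For large $n$, the edge $e$ is far ahead from the outset, and the walk is unlikely ever to leave it.

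2.2. *Monotonicity.* The next lemma rests on the fact that a traversal of $e$ exchanges its two endpoints, and carries the same weight in both directions. The cycles of $\mathcal G$ play no role.

LEMMA 5. *For all $n\ge0$, we have $m_n\le m_{n+1}$.*

PROOF. The event $\mathcal B_F$ occurs if and only if the first edge traversed lies in $F$ and $\mathcal B_F$ occurs for the walk shifted by one step. By (1) and the Markov property,

$$\sum_{e\in E:\,e\ni v}W(x^e)\,h(x,v)=\sum_{u:\,e=\{v,u\}\in F}W(x^e)\,h(x+1_e,u).$$

Discard the terms with $e\notin F$ on the left, and sum over the vertices $v$ incident to $F$. On each side, every $e\in F$ is counted once from each of its endpoints. Thus

$$\sum_{e\in F}W(x^e)\,h_e(x)\le\sum_{e\in F}W(x^e)\,h_e(x+1_e).$$

Dividing by $\prod_{f\in F}W(x^f)$ and using $\pi_e(x)=\pi_e(x+1_e)$, we obtain

$$\sum_{e\in F}\pi_e(x)\,h_e(x)\le\sum_{e\in F}\pi_e(x+1_e)\,h_e(x+1_e).$$

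Now sum over $x\in L_n$. The left side gives $m_n$. The right side gives at most $m_{n+1}$, because for each $e\in F$ the map $x\mapsto x+1_e$ is an injection from $L_n$ into $L_{n+1}$. □

REMARK. The right side of (2), viewed as a measure on states $(x,v)$, is subinvariant for the chain on a finite graph. Lemma 5 is the adjoint form of this fact, applied to $h$.

2.3. *Proof of Proposition* 4. Fix $e\in F$. An element of $L_n$ is determined by the numbers $y=(y^f)_{f\in F\setminus\{e\}}$ of units added to the edges other than $e$. These are nonnegative integers with sum $|y|\le n$. Denote the corresponding element by $x_{n,y}$. Its coordinate at $e$ is $x_0^e+n-|y|$, and its other coordinates do not depend on $n$. We have

$$\sum_{x\in L_n}\pi_e(x)\,h_e(x)=\sum_{y:\,|y|\le n}\Big(\prod_{f\in F\setminus\{e\}}\frac1{W(x_0^f+y^f)}\Big)\,h_e(x_{n,y}).\tag{3}$$

The products in parentheses do not depend on $n$, and their sum over all $y$ is at most $S^{|F|-1}<\infty$. Also $0\le h_e\le2$. For fixed $y$, the finite number $R:=R_e(x_{n,y})$ is the same for all $n\ge|y|$. Since $\mathcal B_F\subset\mathcal A^c$, Lemma 2 and (H0) give

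$$h_e(x_{n,y})\le2R\sum_{k\ge x_0^e+n-|y|}\frac1{W(k)}\longrightarrow0\qquad\text{as }n\to\infty.$$

By dominated convergence, (3) tends to $0$. Summing over $e\in F$ shows that $m_n\to0$.

Lemma 5 now forces $m_0=\sum_{e\in F}\pi_e(x_0)h_e(x_0)=0$. Hence $h(x_0,v)=0$ for every vertex $v$ incident to $F$. For any other vertex $v$, the first step already uses an edge outside $F$, so again $h(x_0,v)=0$. In particular, $P(\mathcal B_F)=h(x_0,v_0)=0$. This proves Proposition 4, and with it Theorem 1. □

REMARK. The uniform bounds on the degrees and on $x_0$ were used only in Proposition 3. On any connected locally finite graph, and from any initial configuration, the proof shows that under (H0) the walk almost surely either has an attracting edge or visits infinitely many vertices.
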